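\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{prop}{{\bf Proposition}}
\newtheorem{cor}{{\bf Corollary}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{SINGULAR AND UNIVERSAL BRAIDS AS MAPPING CLASSES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the singular braid group embeds in the mapping class group of a surface with boundary. Hence it acts faithfully on a free group of finite rank. This answers a question of Bardakov, provided that the rank may exceed the number of strings. The same theorem holds for singular braids on any compact oriented surface with boundary. We also show that Bardakov's universal braid group $UB_n$ is a subgroup of the classical braid group $B_{5n-4}$. This solves his problem on a geometric interpretation of universal braids.
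\end{abstract}

\maketitle

The braid group $B_n$ is the mapping class group of a disc with $n$ punctures, and so it acts faithfully on the free group $F_n$. The welded braid group $WB_n$ also acts faithfully on $F_n$ \cite{FRR}. In \cite{Bar} V.~G.~Bardakov asked whether the singular braid group $SG_n$ and the virtual braid group $VB_n$ admit such an action. In the same paper he introduced the universal braid group $UB_n$, which maps onto all four of these groups, and asked for a geometric interpretation of its elements.

Singular braids come from the theory of finite type invariants \cite{Baez, Bir93}. Their algebraic structure was described in \cite{FRZ, FKR, Corran, Par}, and extensions of representations of $B_n$ to singular braids were studied in \cite{BCK}. Recently $SG_n$ was shown to be linear \cite{Lin}. Linearity, however, does not provide an action on a surface or on a free group. For the pure subgroup of $UB_n$, representations by automorphisms of free groups were constructed in \cite{BEIKNV} and were shown to be faithful on a certain subgroup.

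In this paper we realize both $SG_n$ and $UB_n$ as groups of mapping classes. Theorem~\ref{thS} gives embeddings
$$
SG_n \longrightarrow \Mod(\Sigma) \longrightarrow \Aut(F_N), \qquad N = 1+(n-1)3^n,
$$
where $\Sigma$ is a finite cover of the punctured disc. The disc may be replaced by any compact oriented surface with boundary. In particular, the singular braid groups of these surfaces are residually finite and left-orderable. Theorem~\ref{thU} gives an embedding
$$
UB_n \longrightarrow B_{5n-4} \leq \Aut(F_{5n-4}).
$$
Thus universal braids are classical braids with some auxiliary strings.

Both proofs use ping-pong with subsurface projections. This method is due to Koberda \cite{Kob} and Clay, Leininger and Mangahas \cite{CLM}; see also \cite{Run}, and \cite{CMM} for infinite families of generators. Lifting mapping classes to a finite cover is also a known way to obtain embeddings (see \cite{ALS}). The new point is the choice of the supports. A singular crossing must commute with the whole stabilizer of an arc, and the punctured disc has no room for such an element apart from braids. We show that the homology cover modulo $3$ has enough room, and that all the infinitely many supports have uniformly bounded projections to each other.

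Our rank $N$ is exponential in $n$, so the question of \cite{Bar} with rank exactly $n$ is not settled here. We also prove nothing about $VB_n$, or about the linearity of $WB_n$.

\section{Groups of braids and mapping class groups}

Here we fix the notation and state the known results that will be used.

\subsection{Right-angled Artin groups}

For a graph $\Omega$, possibly infinite, the group $A(\Omega)$ is generated by the vertices of $\Omega$, with the relations that adjacent vertices commute. A word is \emph{reduced} if it has no subword $x^{\varepsilon} u x^{-\varepsilon}$, $\varepsilon=\pm1$, in which every letter of $u$ is adjacent to $x$. Every element is represented by a reduced word, and a non-empty reduced word is non-trivial \cite{Ser}. If a group $G$ acts on $\Omega$, we can form the semi-direct product $A(\Omega)\rtimes G$.

\subsection{The singular and universal braid groups}

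Let $\sigma_1,\ldots,\sigma_{n-1}$ be the standard generators of $B_n$. The group $UB_n$ is obtained from $B_n$ by adding generators $c_1,\ldots,c_{n-1}$ and relations
\begin{equation}\label{eqU}
c_i c_j = c_j c_i, \qquad c_i\sigma_j=\sigma_j c_i, \qquad |i-j|\geq 2.
\end{equation}
The group $SG_n$ is obtained from $B_n$ by adding generators $\tau_1,\ldots,\tau_{n-1}$, which satisfy the same relations (\ref{eqU}) as the $c_i$ and, in addition,
$$
\tau_i\sigma_i=\sigma_i\tau_i, \qquad \sigma_i\sigma_j\tau_i=\tau_j\sigma_i\sigma_j, \qquad |i-j|=1.
$$

Let $S$ be a compact connected oriented surface with marked interior points $z_1,\ldots,z_n$, and let $B_n(S)$ be its braid group. By an \emph{arc} we mean the isotopy class of an unoriented simple arc that joins two different marked points and contains no other marked point. Let $\Omega_n(S)$ be the graph whose vertices are the arcs, two arcs being adjacent if they have disjoint representatives (endpoints included). Put
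$$
SG_n(S)=A(\Omega_n(S))\rtimes B_n(S).
$$

If $S$ is a disc, then $SG_n(S)\simeq SG_n$. Indeed, Paris \cite[Lemmas 2.2 and 2.3]{Par} proved that the singular braid monoid is the semi-direct product of a graph monoid and $B_n$. The vertices of his graph are the conjugates of the $\sigma_i^2$, and two of them are adjacent when they commute. These conjugates are the Dehn twists about the boundaries of neighbourhoods of arcs, so the graph is $\Omega_n(S)$. Passing to the groups with the same presentations, we get the isomorphism. For other surfaces we take the formula above as the definition of the singular braid group.

\subsection{Subsurface projections}

Let $\Sigma$ be an oriented surface of finite type. The group $\Mod(\Sigma)$ consists of the isotopy classes of orientation-preserving homeomorphisms which fix the boundary pointwise. They may permute the punctures. If $\Sigma$ has exactly one boundary circle and the base point lies on it, then the action of $\Mod(\Sigma)$ on the free group $\pi_1(\Sigma)$ is faithful. We refer to \cite{FM} for this and other standard facts on surfaces.

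A \emph{domain} is the isotopy class of a connected essential subsurface $Y\subset\Sigma$ with $\chi(Y)\leq -3$. Two domains \emph{overlap} if their boundaries have non-zero geometric intersection number. For a multicurve $\nu$ let $\pi_Y(\nu)$ be its projection to the curve graph of $Y$ \cite{MM2}. It is obtained by surgery from the essential arcs and curves of $\nu\cap Y$ and depends only on their isotopy classes in $Y$, where endpoints may slide along $\partial Y$. It is non-empty if $\nu$ is a pants decomposition or if $\nu$ crosses $\partial Y$. For non-empty projections put
$$
d_Y(\nu,\nu')=\operatorname{diam}\big(\pi_Y(\nu)\cup\pi_Y(\nu')\big).
$$
This function satisfies the triangle inequality. We need the following facts, in which the constants depend only on $\Sigma$.

\smallskip
(P1) \cite[Theorem 4.3]{Beh} There is $M$ such that, for all overlapping domains $Y$, $Z$ and every pants decomposition $\nu$,
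$$
\min\{d_Y(\nu,\partial Z),\, d_Z(\nu,\partial Y)\}\leq M .
$$

(P2) \cite[Proposition 4.6]{MM1} There is $c>0$ such that, if $f$ is supported in a domain $Y$ and is pseudo-Anosov on $Y$, then $d_Y(f^k\nu,\nu)\geq c|k|$ for every pants decomposition $\nu$ and every integer $k$.

\smallskip
(P3) \cite[Section 2]{MM1}, \cite[Section 2]{MM2} The number $d_Y(\nu,\nu')$ is bounded by a function of the intersection number of $\nu$ and $\nu'$, uniformly in $Y$. The projection of a system of disjoint essential arcs in $Y$ has uniformly bounded diameter.

\smallskip
(P4) (Thurston, see \cite[Theorem 14.1]{FM}) If multicurves $a$ and $b$ fill $Y$, then $T_aT_b^{-1}$ is pseudo-Anosov on $Y$. Here $T_a$ is the product of the Dehn twists about the components of $a$.

\section{Semi-direct products in mapping class groups}

In this section we prove the criterion that will be applied to both groups. It is an equivariant form of the arguments of \cite{Kob, CLM, Run}. We regard a set $\Y$ of domains as a graph in which disjoint domains are adjacent.

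\begin{lemma}\label{lemPP}
Let $G\leq\Mod(\Sigma)$ and let $\Y$ be a $G$-invariant set of domains. Suppose that

1) any two different domains from $\Y$ are disjoint or overlap, and each domain from $\Y$ overlaps at least one other;

2) for each $Y\in\Y$ we are given an element $f_Y$, supported in $Y$ and pseudo-Anosov on $Y$, and $f_{gY}=gf_Yg^{-1}$ for all $g\in G$;

3) there are a pants decomposition $\mu$ and a number $D$ such that $d_Y(\mu,\partial Z)\leq D$ for all overlapping $Y,Z\in\Y$.

Then for all sufficiently large $m$ the homomorphism
$$
\Phi: A(\Y)\rtimes G\longrightarrow\Mod(\Sigma),\qquad Y\longmapsto f_Y^m,\quad g\longmapsto g,
$$
is injective.
\end{lemma}

\begin{proof}
By condition 2), the map $\Phi$ is a homomorphism. Put $K=M+2D$ and take $m>2K/c$. For $Y\in\Y$ let $X_Y$ be the set of pants decompositions $\nu$ with $d_Y(\nu,\mu)>K$. These sets have four properties.

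a) \emph{If $Y$ and $Z$ overlap, then $X_Y\cap X_Z=\varnothing$.} For a common element $\nu$, both $d_Y(\nu,\partial Z)$ and $d_Z(\nu,\partial Y)$ would exceed $K-D\geq M$, contrary to (P1).

b) \emph{If $Y$ and $Z$ are disjoint, then $f_ZX_Y=X_Y$.} Indeed, $f_Z$ does not change projections to $Y$.

c) \emph{If $\nu\notin X_Y$ and $k\neq0$, then $f_Y^{mk}\nu\in X_Y$.} By (P2),
$$
d_Y(f_Y^{mk}\nu,\mu)\geq d_Y(f_Y^{mk}\nu,\nu)-d_Y(\nu,\mu)\geq cm-K>K.
$$

d) \emph{If $g\in G$, then $g\mu\notin X_Y$.} Choose $Z\in\Y$ overlapping $Y$. Then
$$
d_Y(g\mu,\partial Z)=d_{g^{-1}Y}(\mu,\partial(g^{-1}Z))\leq D,
$$
and so $d_Y(g\mu,\mu)\leq 2D\leq K$.

Write a non-trivial element of $A(\Y)$ as $w=Y_1^{k_1}\cdots Y_r^{k_r}$ with the least possible $r$. We show by induction on $r$ that $\Phi(w)\mu\in X_{Y_1}$. Let $j$ be the first index for which $Y_j$ overlaps $Y_1$, and let $j=r+1$ if there is no such index. By the minimality of $r$, the domains $Y_2,\ldots,Y_{j-1}$ differ from $Y_1$, so they are disjoint from it. Put
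$$
\nu=\Phi(Y_j^{k_j}\cdots Y_r^{k_r})\mu .
$$
Either $\nu=\mu$, or $\nu\in X_{Y_j}$ by induction. In both cases $\nu\notin X_{Y_1}$, by d) or a). Now b) and c) give $\Phi(w)\mu\in X_{Y_1}$.

By d), it follows that $\Phi(w)\notin G$. Since $\Phi$ is the identity on $G$, its kernel is trivial.
\end{proof}

\section{The embedding of the singular braid group}

Our main result is the following.

\begin{theorem}\label{thS}
Let $S$ be a compact connected oriented surface with non-empty boundary. Let $n\geq2$, and $n\geq 3$ if $S$ is a disc. Then $SG_n(S)$ embeds in the mapping class group of a surface of finite type with one boundary circle. Moreover, it embeds in $\Aut(F_N)$, where
$$
N=1+(r-1)3^r, \qquad r=n+\operatorname{rank}\pi_1(S).
$$
In particular, $SG_n$ embeds in $\Aut(F_N)$ for $N=1+(n-1)3^n$.
\end{theorem}

The excluded group $SG_2$ is free abelian of rank $2$, and it embeds in $B_3$.

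\subsection{The cover}

Put $S^\circ=S\setminus\{z_1,\ldots,z_n\}$ and take a base point $*\in\partial S$. By the Birman exact sequence, $B_n(S)$ is a subgroup of $\Mod(S^\circ)$. Let
$$
p:\Sigma\longrightarrow S^\circ
$$
be the regular cover with deck group $H=H_1(S^\circ;\mathbb{Z}/3)$, and fix a point $\widetilde{*}$ over $*$. The group $\pi_1(S^\circ)$ is free of rank $r$, so $\pi_1(\Sigma)$ is free of rank $N$. In the definition of $\Mod(\Sigma)$ we keep only the boundary circle through $\widetilde{*}$ and treat the other boundary circles as punctures. Then $\Mod(\Sigma)\leq\Aut(F_N)$.

The subgroup $\pi_1(\Sigma)$ is characteristic. Hence every $g\in B_n(S)$ has a unique lift fixing $\widetilde{*}$, and we get a homomorphism $B_n(S)\to\Mod(\Sigma)$. It is injective for two reasons. First, roots in a free group are unique, so an automorphism which is trivial on a subgroup of finite index is trivial. Second, $B_n(S)$ acts faithfully on $\pi_1(S^\circ,*)$: the kernel of the action of $\Mod(S^\circ)$ consists of the products of twists about the boundary circles that do not contain $*$, and such a product is trivial in $\Mod(S)$ only if all its exponents vanish. From now on we regard $G=B_n(S)$ as a subgroup of $\Mod(\Sigma)$.

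Fix a hyperbolic metric on $S^\circ$ with geodesic boundary and with cusps at the $z_i$, and lift it to $\Sigma$. For an arc $\alpha$ let $\gamma_\alpha$ be the closed geodesic that surrounds $\alpha$. By the assumption on $n$, it is not a boundary circle. It bounds a twice punctured disc $P_\alpha$ containing $\alpha$. This disc contains no other simple closed geodesic. Up to isotopy with sliding endpoints, $P_\alpha$ contains exactly one essential simple path $\delta_\alpha$ with both ends on $\gamma_\alpha$. This path crosses $\alpha$ once.

Let $\Y_\alpha$ be the finite set of components of $p^{-1}(P_\alpha)$, and let $\Y$ be the union of all the $\Y_\alpha$. The group $G$ permutes the isotopy classes of these subsurfaces, and $g\Y_\alpha=\Y_{g\alpha}$.

\subsection{The images of singular crossings}

\begin{lemma}\label{lemf}
Every $Y\in\Y$ is a domain. There are elements $f_Y$, supported in $Y$ and pseudo-Anosov on $Y$, such that $f_{gY}=gf_Yg^{-1}$ for all $g\in G$.
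\end{lemma}

\begin{proof}
The intersection number with an arc $\alpha$ defines an epimorphism $H\to\mathbb{Z}/3$. Its kernel $H_\alpha$ does not depend on the orientation of $\alpha$. Consider the intermediate cover
$$
\Sigma\longrightarrow\Sigma_\alpha=\Sigma/H_\alpha\longrightarrow S^\circ .
$$
The surface $\Sigma_\alpha$ is obtained by cutting three copies of $S^\circ$ along $\alpha$ and gluing them cyclically. We call these copies the sheets. Give the number $0$ to the sheet that contains the image of $\widetilde{*}$, and the numbers $1$ and $2$ to the others, in either order.

The preimage $Z_\alpha$ of $P_\alpha$ in $\Sigma_\alpha$ is connected and has Euler characteristic $-3$. It has two punctures and three boundary circles $\gamma^0,\gamma^1,\gamma^2$, one in each sheet. So it has genus zero. Every $Y\in\Y_\alpha$ is a finite cover of $Z_\alpha$ and has geodesic boundary. Hence $Y$ is a domain.

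Let $\alpha'$ be the lift of $\alpha$ along which the sheets $1$ and $2$ are glued. Let $\delta'$ be the lift of $\delta_\alpha$ that crosses $\alpha'$. It joins $\gamma^1$ to $\gamma^2$. We define two simple closed curves in $Z_\alpha$:
\begin{itemize}
\item[] $a_\alpha$ is the frontier of a regular neighbourhood of $\gamma^1\cup\delta'\cup\gamma^2$;
\item[] $b_\alpha$ is the frontier of a regular neighbourhood of $\alpha'$, taken together with the two punctures at its ends.
\end{itemize}
The paths $\alpha'$ and $\delta'$ cross exactly once, so $a_\alpha$ and $b_\alpha$ meet in four points. They cut $Z_\alpha$ into six regions. These are a square without holes, four bigons with one hole or puncture each, and a square with the hole $\gamma^0$. Therefore the two curves are in minimal position and fill $Z_\alpha$.

For $Y\in\Y_\alpha$ let $a_Y$ and $b_Y$ be the full preimages of $a_\alpha$ and $b_\alpha$ in $Y$. The complementary regions of $a_Y\cup b_Y$ are squares, once punctured discs and collars of boundary circles. So these multicurves fill $Y$, and by (P4) the element
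$$
f_Y=T_{a_Y}T_{b_Y}^{-1}
$$
is pseudo-Anosov on $Y$.

An element $g\in G$ takes $H_\alpha$ to $H_{g\alpha}$. Thus it induces a homeomorphism $\Sigma_\alpha\to\Sigma_{g\alpha}$, and this homeomorphism takes the sheet $0$ to the sheet $0$. The definitions of $a_\alpha$ and $b_\alpha$ are symmetric in the sheets $1$ and $2$, and they are not affected by sliding the ends of $\delta_\alpha$. Hence $g$ takes $a_Y$ to $a_{gY}$ and $b_Y$ to $b_{gY}$, up to isotopy. Since $g$ preserves the orientation, $gf_Yg^{-1}=f_{gY}$.
\end{proof}

\subsection{The mutual position of the supports}

\begin{lemma}\label{lemov}
1) Any two different domains from $\Y$ are disjoint or overlap.

2) If $\alpha$ and $\beta$ are adjacent, then every domain from $\Y_\alpha$ is disjoint from every domain from $\Y_\beta$.

3) If $\alpha$ and $\beta$ are different and not adjacent, then every domain from $\Y_\alpha$ overlaps some domain from $\Y_\beta$.

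4) Every domain from $\Y$ overlaps some other domain from $\Y$.
\end{lemma}

\begin{proof}
1) Different components of $p^{-1}(P_\alpha)$ are disjoint. Let $Y\in\Y_\alpha$ and $Z\in\Y_\beta$ with $\alpha\neq\beta$. If they meet but their geodesic boundaries do not cross, then a boundary circle of one lies in the other. So $\gamma_\beta\subset P_\alpha$ or $\gamma_\alpha\subset P_\beta$, which is impossible.

2) For adjacent arcs the discs $P_\alpha$ and $P_\beta$ are disjoint.

3) In this case $\gamma_\alpha$ crosses $\gamma_\beta$. Each boundary circle of $Y\in\Y_\alpha$ covers $\gamma_\alpha$. Therefore it crosses a lift of $\gamma_\beta$, and this lift is a boundary circle of a domain from $\Y_\beta$.

4) Take a simple closed geodesic $\eta$ that crosses $\gamma_\alpha$ and apply 3) to $\beta=T_\eta(\alpha)$.
\end{proof}

\begin{lemma}\label{lembd}
For every pants decomposition $\mu$ of $\Sigma$ there is a number $D$ such that $d_Y(\mu,\partial Z)\leq D$ for all overlapping $Y,Z\in\Y$.
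\end{lemma}

\begin{proof}
For $Y\in\Y_\alpha$ put $\Delta_Y=Y\cap p^{-1}(\delta_\alpha)$. This is a system of disjoint essential paths in $Y$. By (P3), the diameter of its projection $\pi_Y(\Delta_Y)$ is at most a constant $D_1$.

Let $\eta$ be a simple closed geodesic in $S^\circ$ that crosses $\gamma_\alpha$. Every component of $\eta\cap P_\alpha$ is simple and essential, so it is isotopic to $\delta_\alpha$. These isotopies lift to $Y$. Hence
\begin{equation}\label{eqproj}
\pi_Y(\widetilde\eta)\subset\pi_Y(\Delta_Y)
\end{equation}
for every component $\widetilde\eta$ of $p^{-1}(\eta)$. In particular, $\pi_Y(\partial Z)\subset\pi_Y(\Delta_Y)$ for every $Z\in\Y$ that overlaps $Y$.

Now choose simple closed geodesics $\eta_1,\ldots,\eta_s$ that fill $S^\circ$. Let $E$ be the finite set of all components of their preimages. Every $\gamma_\alpha$ crosses some $\eta_k$. Therefore, for every $Y\in\Y$, some $\widetilde\eta\in E$ crosses $\partial Y$. Since $E$ is finite, (P3) gives $d_Y(\mu,\widetilde\eta)\leq D_2$ with $D_2$ independent of $Y$. By (\ref{eqproj}) we have $d_Y(\widetilde\eta,\partial Z)\leq D_1$. So we can take $D=D_1+D_2$.
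\end{proof}

\subsection{The proof of Theorem \ref{thS}}

By Lemmas \ref{lemf}--\ref{lembd}, the group $G$ and the set $\Y$ satisfy the conditions of Lemma~\ref{lemPP}. So for large $m$ we have an embedding
$$
\Phi:A(\Y)\rtimes G\longrightarrow\Mod(\Sigma).
$$
The domains in one set $\Y_\alpha$ are pairwise disjoint. Together with Lemma~\ref{lemov}, 2), this shows that
$$
\Psi:A(\Omega_n(S))\longrightarrow A(\Y),\qquad \alpha\longmapsto\prod_{Y\in\Y_\alpha}Y,
$$
is a well defined $G$-equivariant homomorphism. It remains to show that $\Psi$ is injective.

Take a non-empty reduced word $w$ in the arcs and replace each letter $\alpha^{\varepsilon}$ by the block $\prod_{Y\in\Y_\alpha} Y^{\varepsilon}$. Suppose that the new word contains a subword $Y^{\varepsilon}uY^{-\varepsilon}$, where $Y\in\Y_\alpha$ and every letter of $u$ is adjacent to $Y$. Its first and last letters come from letters $\alpha^{\varepsilon}$ and $\alpha^{-\varepsilon}$ of $w$. If $\beta^{\pm1}$ stands between these two letters in $w$, then its whole block lies in $u$. Thus every domain from $\Y_\beta$ is different from $Y$ and disjoint from $Y$. It follows that $\beta\neq\alpha$, and by Lemma~\ref{lemov}, 3), the arcs $\beta$ and $\alpha$ are adjacent. This contradicts the assumption that $w$ is reduced.

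So the new word is reduced and $\Psi(w)\neq1$. The composition
$$
SG_n(S)=A(\Omega_n(S))\rtimes G\longrightarrow A(\Y)\rtimes G\longrightarrow\Mod(\Sigma)\longrightarrow\Aut(F_N)
$$
is the required embedding. \qed

\medskip

Singular braid groups now inherit the properties of subgroups of mapping class groups.

\begin{cor}\label{corS}
Under the assumptions of Theorem \ref{thS}, the group $SG_n(S)$ is residually finite and left-orderable. Every subgroup of $SG_n(S)$ is virtually abelian or contains a free group of rank $2$. Every finitely generated subgroup has word problem solvable in quadratic time.
\end{cor}

\begin{proof}
These properties hold for $\Mod(\Sigma)$ by \cite{Bau}, \cite{RW}, \cite{McC} and \cite{Mos} respectively, and they pass to subgroups.
\end{proof}

A closed surface has no boundary point to serve as a base point. The marked points can take its place if we pass to a subgroup of finite index.

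\begin{prop}\label{propcl}
Let $S$ be a closed oriented surface of genus at least $2$, and let $n\geq3$. Then a subgroup of finite index in $SG_n(S)$ embeds in a mapping class group. In particular, $SG_n(S)$ is residually finite.
\end{prop}

\begin{proof}
Again $B_n(S)\leq\Mod(S^\circ)$. Define $\Sigma$ and $H$ as before. Let $G$ be the group of pure braids that have a lift fixing every puncture of $\Sigma$. It has finite index in $B_n(S)$, because $\Sigma$ has finitely many punctures.

Such a lift is unique. Indeed, let $x_i\in H$ be the class of a loop around $z_i$. A deck transformation fixing all punctures lies in $\langle x_1\rangle\cap\langle x_2\rangle$, and this group is trivial for $n\geq3$. So we get a homomorphism $G\to\Mod(\Sigma)$. It is injective: by the uniqueness of roots, an automorphism of $\pi_1(S^\circ)$ that is inner on $\pi_1(\Sigma)$ is inner.

Fix a puncture $\widetilde z_k$ of $\Sigma$ over each $z_k$. For an arc $\alpha$ let $k$ be the least index for which $z_k$ is not an end of $\alpha$. In the proof of Lemma~\ref{lemf}, give the number $0$ to the sheet of $\Sigma_\alpha$ that contains the image of $\widetilde z_k$. The group $G$ preserves this choice. The rest of the proof of Theorem~\ref{thS} is unchanged and embeds $A(\Omega_n(S))\rtimes G$ in $\Mod(\Sigma)$. The last statement follows from the residual finiteness of mapping class groups \cite{Gro}.
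\end{proof}

\section{The embedding of the universal braid group}

For $UB_n$ no cover is needed. It is enough to add punctures to the disc.

\begin{theorem}\label{thU}
For $n\geq2$ the group $UB_n$ embeds in $B_{5n-4}$. The embedding can be chosen so that deleting $4n-4$ of the strings gives the retraction $UB_n\to B_n$, $\sigma_i\mapsto\sigma_i$, $c_i\mapsto1$.
\end{theorem}

Let $Q=[0,n+1]\times[-1,1]$ and $z_k=(k,0)$, $k=1,\ldots,n$. For $i=1,\ldots,n-1$ define a tripod $L_i\subset Q$ with centre $(i+\frac12,1)$. It has one leg for each
$$
x\in\left\{i-\tfrac13,\ i+\tfrac12,\ i+\tfrac43\right\}.
$$
This leg goes straight from the centre to $(x,0)$ and then down to $(x,-1)$. The tripod cuts $Q$ into four pieces, which contain the sets
$$
\{z_1,\ldots,z_{i-1}\},\qquad\{z_i\},\qquad\{z_{i+1}\},\qquad\{z_{i+2},\ldots,z_n\}.
$$
The centres and the ends of all the tripods are $4n-4$ different points of $\partial Q$. We call them \emph{auxiliary} points.

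Let $\Sigma$ be a large disc containing $Q$, punctured at the $z_k$ and at the auxiliary points. Then $\Mod(\Sigma)=B_{5n-4}$. We identify $B_n$ with the subgroup supported in a smaller rectangle $Q_0$, which lies in the interior of $Q$ and contains all the $z_k$. Let $Y_i$ be a regular neighbourhood of $L_i$. It is a disc with four punctures, so it is a domain. Put
$$
H_i=\langle\sigma_j\mid |i-j|\geq2\rangle\leq B_n .
$$
The group $H_i$ is supported away from $Y_i$, and $Y_i\cap Y_j=\varnothing$ for $|i-j|\geq2$.

\begin{lemma}\label{lemU}
Let $g\in B_n$.

1) If $gY_i$ is isotopic to $Y_i$, then $g\in H_i$.

2) If $gY_i$ is disjoint from $Y_j$ up to isotopy, then $|i-j|\geq2$ and $g\in H_jH_i$.
\end{lemma}

\begin{proof}
Choose a hyperbolic metric on $\Sigma$ in which the segments of $\partial Q$ between consecutive auxiliary points are geodesic. Then $Q$ is a convex ideal polygon with $n$ interior punctures. So a simple path in $Q$ that joins two auxiliary points is isotopic, within $Q$, to its geodesic representative in $\Sigma$. It follows that two such paths which are isotopic in $\Sigma$ are isotopic in $Q$. In the same way, systems of such paths which can be made disjoint in $\Sigma$ can be made disjoint in $Q$.

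1) Write $g=g_1g_2$, where $g_1$ is supported in $Y_i$ and $g_2$ is supported outside $Y_i$. Forget all punctures except the four in $Y_i$. Then $g$ becomes trivial, and $g_2$ becomes a power of the boundary twist. Hence $g_1$ is a power of the twist about $\partial Y_i$. So $g$ fixes each leg of $L_i$ up to isotopy in $\Sigma$, and therefore up to isotopy in $Q$. Thus $g$ is represented by a homeomorphism of $Q$ that fixes $\partial Q\cup L_i$ pointwise. It is then a product of braids on the four pieces of $Q\setminus L_i$, that is, $g\in H_i$.

2) We have $i\neq j$, since $gY_i$ and $Y_i$ contain the same punctures. We may assume that $gL_i$ and $L_j$ are disjoint in $Q$. The ends of the right leg of $L_k$ and the ends of the left leg of $L_{k+1}$ alternate on $\partial Q$, and $g$ fixes $\partial Q$. Hence $|i-j|\geq2$.

Suppose that $i+2\leq j$; the other case is symmetric. Both $L_i$ and $gL_i$ lie in the left piece $Q'$ of $Q\setminus L_j$, and they have the same endpoints. Both cut $Q'$ into four discs which contain, from left to right, $i-1$, $1$, $1$ and $j-i-2$ of the points $z_k$. Hence there is a braid $h$ supported in $Q'$ such that $hL_i=gL_i$. Then $h\in H_j$, and $h^{-1}g\in H_i$ by 1).
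\end{proof}

\begin{proof}[The proof of Theorem \ref{thU}]
Put $G=B_n$ and
$$
\Y=\{gY_i\mid g\in B_n,\ 1\leq i\leq n-1\}.
$$
Domains with different indices $i$ contain different punctures, so they are different. By relations (\ref{eqU}), the map $\sigma_i\mapsto\sigma_i$, $c_i\mapsto Y_i$ defines a homomorphism
$$
UB_n\longrightarrow A(\Y)\rtimes B_n .
$$
We claim that the map $gY_i\mapsto gc_ig^{-1}$, together with the identity on $B_n$, defines its inverse. By Lemma~\ref{lemU}, 1), this map is well defined, since $c_i$ commutes with $H_i$. It is clearly $B_n$-equivariant. By Lemma~\ref{lemU}, 2), every pair of disjoint domains from $\Y$ has the form $hY_i$, $hY_j$ with $|i-j|\geq2$, so its image is a commuting pair. Hence $UB_n\simeq A(\Y)\rtimes B_n$.

We now check the three conditions of Lemma~\ref{lemPP}.

1) Two discs in $\Sigma$ with disjoint boundaries are disjoint or nested. Nested discs with the same number of punctures are isotopic. So different domains from $\Y$ are disjoint or overlap. By Lemma~\ref{lemU}, the domain $g\sigma_iY_i$ overlaps $gY_i$.

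2) Choose a pure braid $f_i$ that is supported in $Y_i$ and pseudo-Anosov on $Y_i$, and put $f_{gY_i}=gf_ig^{-1}$. This is well defined by Lemma~\ref{lemU}, 1), because $H_i$ commutes with $f_i$.

3) The curve $\eta=\partial Q_0$ is fixed by $B_n$. It crosses $\partial Y_i$ essentially: otherwise the full twist $T_\eta\in B_n$ would preserve $Y_i$, whereas $T_\eta\notin H_i$. So $\eta$ crosses the boundary of every $Y\in\Y$. The intersection number of $\eta$ with $\partial(gY_j)$ does not depend on $g$. By (P3), for a fixed pants decomposition $\mu$ the right hand side of
$$
d_Y(\mu,\partial Z)\leq d_Y(\mu,\eta)+d_Y(\eta,\partial Z)
$$
is bounded uniformly over all overlapping $Y,Z\in\Y$.

Thus for large $m$ the map $\sigma_i\mapsto\sigma_i$, $c_i\mapsto f_i^m$ embeds $UB_n$ in $B_{5n-4}$. Deleting the auxiliary strings kills each $f_i$ and does not change the $\sigma_i$.
\end{proof}

So a universal braid is a classical braid with $n$ main strings and $n-1$ bundles of four auxiliary strings. The generator $\sigma_i$ crosses two main strings. The generator $c_i$ braids the $i$-th bundle along a tripod whose legs separate the main strings $i$ and $i+1$ from each other and from the remaining ones. Artin's representation and the Bigelow--Krammer theorem \cite{Big, Kra} give the following.

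\begin{cor}
The group $UB_n$ embeds in $\Aut(F_{5n-4})$ and has a faithful linear representation of dimension $\binom{5n-4}{2}$ over $\mathbb{Z}[q^{\pm1},t^{\pm1}]$. Each of the groups $SG_n$, $VB_n$, $WB_n$ is a quotient of a finitely presented subgroup of $B_{5n-4}$.
\end{cor}

We end with three questions that our method leaves open.

{\bf Problems.} 1) What is the least $N$ for which $SG_n$ embeds in $\Aut(F_N)$? Is it bounded by a polynomial in $n$?\\
2) Does a subgroup of finite index in $SG_n$, $n\geq4$, embed in a classical braid group?\\
3) Does a subgroup of finite index in $VB_n$, $n\geq 4$, embed in a classical braid group?

\end{document}
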